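\documentclass[a4paper, 12pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\s}{\boldsymbol{s}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of bifurcation for the constant scalar curvature equation along canonical variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Otoba and Petean on bifurcation of constant scalar curvature metrics along the canonical variation of a Riemannian submersion with totally geodesic fibers. The bifurcating solutions are found with the implicit function theorem and a maximum on a finite-dimensional sphere; no bifurcation theorem or topological invariant is used. Constancy along the fibers follows from one integration by parts, which gives a $C^0$ neighborhood that stays uniform as the fibers collapse.
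\end{abstract}

\section{Introduction}
A conformal class may contain many unit volume metrics of constant scalar curvature (cf.~Kobayashi \cite{Ko}, Schoen \cite{Sc}).
Such metrics were obtained by local bifurcation on products by de Lima--Piccione--Zedda \cite{LPZ}, and on total spaces of Riemannian submersions by Bettiol--Piccione \cite{BP1}, \cite{BP2} under homogeneity or Ricci curvature assumptions.
Otoba--Petean \cite{OP} removed these assumptions.
Global results can be found in \cite{HP}, \cite{St}.

The purpose of this article is to simplify the proof of the main theorem of \cite{OP}.
We are given a Riemannian submersion $\varphi: M^m\to (N,h)$, $m\ge 3$, with totally geodesic fibers isometric to $(F,\hat g)$, and $g(t)$ is its canonical variation, in which the fibers carry the metric $t\hat g$.
Manifolds are closed, connected and of positive dimension, and the scalar curvatures $\s_{\hat g}$, $\s_h$, $\s_{g(t)}$ are constant functions.
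Write $\hat\lambda_1$ for the least positive eigenvalue of $-\Delta_{\hat g}$ and $B$ for the set of bifurcation instants of $\{g(t)\}_{t>0}$ (Definition \ref{def:bif}).

\begin{theorem}[cf.~{\cite[Theorem 1.1]{OP}}]\label{thm:main}
Suppose $\s_{\hat g}>0$.
\begin{enumerate}
\item[(i)] $B$ contains a strictly decreasing sequence $\{b_l\}_{l\ge1}$ with limit $0$.
\item[(ii)] If $\hat\lambda_1>\s_{\hat g}/(m-1)$, then there are $\varepsilon,\delta>0$ such that
\begin{enumerate}
\item[(a)] the only points of $B$ in $(0,\varepsilon)$ are the $b_l<\varepsilon$;
\item[(b)] whenever $0<t<\varepsilon$, $e^{2f}g(t)$ has constant scalar curvature and $\max f-\min f\le\delta$, the function $f$ is constant on each fiber.
\end{enumerate}
\item[(iii)] If $\s_{\hat g}/(m-1)\notin\Spec(-\Delta_{\hat g})$, then $B$ is discrete.
\end{enumerate}
\end{theorem}

Assertion (b) is stronger than its counterpart in \cite{OP}, where $t$ lies in $B$ and $f$ is small in a H\"older norm, by an amount depending on $t$.

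The proof in \cite{OP}, the only earlier one we know of, obtains (i) from the bifurcation theorem of Smoller--Wasserman \cite{SW}, which rests on a Lyapunov--Schmidt reduction and the Conley index.
It obtains (b) by comparing two further Lyapunov--Schmidt reductions.
Here the index theory is replaced by the existence of a maximum on a sphere, and the double reduction by the single inequality \eqref{eq:estimate}.
We assume only the implicit function theorem, linear elliptic theory, and standard facts on the Laplacian and scalar curvature of $g(t)$ that are also used in \cite{OP}.
From \cite{OP} we keep the idea of solving the equation on the base, and from \cite{BP2}, \cite{OP} the comparison of the eigenvalues of $g(t)$ with its scalar curvature.
The sources of the other ideas are given where they are used.

The plan is as follows.
Sect.~\ref{sect:setup} fixes notation and states the standard facts.
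Sect.~\ref{sect:vertical} contains the criterion for constancy along the fibers (Lemma \ref{lem:vertical}), and Sect.~\ref{sect:existence} the construction of solutions on the base (Theorem \ref{thm:base}).
In Sect.~\ref{sect:canonical} we deduce Theorem \ref{thm:main} and comment on its hypotheses.

\section{A setup for the equation and the spectrum}\label{sect:setup}
Put
\[
p=\frac{2m}{m-2},\qquad q(x)=\frac{x^{p-1}-x}{p-2}\quad(x>0),\qquad \Lambda(t)=\frac{\s_{g(t)}}{m-1},
\]
so that $q(1)=0$ and $q'(1)=1$.
By the conformal transformation law, the scalar curvature $\tilde\s$ of $u^{p-2}g(t)$, $u>0$, is determined by
\begin{equation}\label{eq:conformal}
-\Delta_{g(t)}u=\Lambda(t)q(u)-c\,u^{p-1},\qquad c=\frac{m-2}{4(m-1)}\left(\s_{g(t)}-\tilde\s\right).
\end{equation}
In particular, $\tilde\s=\s_{g(t)}$ if and only if
\begin{equation}\label{eq:csc}
-\Delta_{g(t)}u=\Lambda(t)q(u).
\end{equation}
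Fix an integer $k\ge0$ and $\alpha\in(0,1)$.

\begin{definition}[\cite{OP}]\label{def:bif}
A number $t_\star>0$ belongs to $B$ if $(t_\star,1)$ is a limit in $\mathbb R\times C^{k+2,\alpha}(M)$ of solutions $(t,u)$ of \eqref{eq:csc} with $u$ nonconstant.
\end{definition}

The Laplacian of $g(t)$ satisfies
\begin{equation}\label{eq:laplacian}
\Delta_{g(t)}\circ\varphi^*=\varphi^*\circ\Delta_h,\qquad \Delta_{g(t)}=\Delta_{\hor}+t^{-1}\Delta_{\ver},
\end{equation}
where $\Delta_{\ver}$ is the Laplacian along the fibers of $(M,g(1))$ and $\Delta_{\hor}=\Delta_{g(1)}-\Delta_{\ver}$.
These two operators are symmetric, nonpositive, and commute (B\'erard-Bergery--Bourguignon \cite{BB}).
Diagonalizing $\Delta_{\ver}$ on each eigenspace of $\Delta_{g(1)}$, one gets an orthonormal basis $\{\psi_i\}$ of $L^2(M,g(1))$, consisting of smooth functions, with
\begin{equation}\label{eq:basis}
-\Delta_{\hor}\psi_i=\beta_i\psi_i,\quad -\Delta_{\ver}\psi_i=\nu_i\psi_i,\qquad \beta_i,\nu_i\ge0,\quad \beta_i+\nu_i\to\infty.
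\end{equation}
Restriction to the fibers shows that $\nu_i\in\Spec(-\Delta_{\hat g})$.
Thus either $\nu_i\ge\hat\lambda_1$ or $\nu_i=0$.
In the second case $\psi_i$ is pulled back from $N$, and so $\beta_i\in\Spec(-\Delta_h)$.

Finally, O'Neill's formula \cite[(9.70d)]{Be} says that $t\Lambda(t)$ is the polynomial
\begin{equation}\label{eq:oneill}
t\Lambda(t)=\frac{\s_{\hat g}+\s_h\,t-\lvert A\rvert^2t^2}{m-1}.
\end{equation}
Here $A$ is the integrability tensor, whose norm is constant under our assumptions.

\section{A vertical integration by parts}\label{sect:vertical}
We test the equation against $\Delta_{\ver}u$.
Terracini--Tzvetkov--Visciglia \cite[Sect.~3]{TTV} used an equivalent test to show that Schr\"odinger ground states of small mass on the product of $\mathbb R^n$ with a closed manifold do not depend on the compact factor.

\begin{lemma}\label{lem:vertical}
Let $u\in C^2(M)$, $\min u=1$, and let $u^{p-2}g(t)$ have constant scalar curvature.
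If $\kappa:=\max_M t\Lambda(t)q'(u)<\hat\lambda_1$, then $u$ is constant on each fiber.
\end{lemma}

\begin{proof}
Evaluating \eqref{eq:conformal} at a minimum point of $u$ shows that the constant $c$ is nonnegative.
The derivative of the right hand side of \eqref{eq:conformal} with respect to $u$ is therefore at most $\kappa/t$ on $M$.
Multiply \eqref{eq:conformal} by $-t\Delta_{\ver}u$, integrate over $(M,g(1))$, and integrate the right hand side by parts along the fibers.
With $u=\sum u_i\psi_i$, Parseval's identity gives
\begin{equation}\label{eq:estimate}
\hat\lambda_1\sum\nu_iu_i^2\le\sum(t\beta_i+\nu_i)\nu_iu_i^2
=t\int_M\Delta_{g(t)}u\,\Delta_{\ver}u\le\kappa\int_M\lvert\nabla_{\ver}u\rvert^2 .
\end{equation}
Since $\sum\nu_iu_i^2=\int_M\lvert\nabla_{\ver}u\rvert^2$ and $\kappa<\hat\lambda_1$, the vertical gradient $\nabla_{\ver}u$ vanishes.
\end{proof}

\section{Existence of bifurcating solutions on the base}\label{sect:existence}
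The next statement is a case of the classical principle that a variational problem bifurcates at every eigenvalue, whatever its multiplicity (cf.~Krasnosel'skii \cite{Kr}, B\"ohme \cite{Bo}, Marino \cite{Ma}, Rabinowitz \cite{Ra}).
We prove it directly.
As in \cite{Bo}, \cite{Ma}, the solution comes from an extremum on a sphere.
The mechanism is the persistence of compact nondegenerate critical manifolds (cf.~Reeken \cite{Re}, Weinstein \cite{We}, Ambrosetti--Coti Zelati--Ekeland \cite{ACE}; see also \cite{CFP} for spheres of eigenvectors).
What keeps the proof short is that we write $v=1+rw$ and take the Dirichlet energy of $w$ as the parameter of the equation.
There is then no constraint, and no separate equation for the parameter.

\begin{theorem}\label{thm:base}
Let $\lambda>0$ be an eigenvalue of $-\Delta_h$.
For every small $r>0$ there are a number $\lambda_r$ and a nonconstant positive function $v_r$ on $N$ such that
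\[
-\Delta_hv_r=\lambda_r\,q(v_r),
\]
and $(\lambda_r,v_r)\to(\lambda,1)$ in $\mathbb R\times C^{k+2,\alpha}(N)$ as $r\to0$.
\end{theorem}

\begin{proof}
Inner products and norms are those of $L^2(N,h)$.
Since $q(1)=0$ and $q'(1)=1$, the function $q_r(x)=q(1+rx)/r$, extended by $q_0(x)=x$, is smooth on $\{(r,x)\mid 1+rx>0\}$.
Let $Q_r(x)=\int_0^xq_r$.
For nonconstant $w\in C^{k+2,\alpha}(N)$ with $1+rw>0$, set
\[
G_r(w)=\Delta_hw+\lVert\nabla w\rVert^2q_r(w),\qquad J_r(w)=\int_NQ_r(w)-\log\lVert\nabla w\rVert .
\]
Both are smooth in $(r,w)$, with values in $C^{k,\alpha}(N)$ and $\mathbb R$ respectively, and
\begin{equation}\label{eq:gradient}
dJ_r(w)z=\lVert\nabla w\rVert^{-2}\langle G_r(w),z\rangle .
\end{equation}

Let $E$ be the eigenspace of $\lambda$ and $S$ its unit sphere.
For $e\in S$, let $\Pi_e$ be the orthogonal projection onto $T_eS=E\cap e^\perp$, and consider the equation
\begin{equation}\label{eq:auxiliary}
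G_r(w)-\Pi_ew=0 .
\end{equation}
At $r=0$ it is solved by $w=e$, because $\lVert\nabla e\rVert^2=\lambda$.
Its linearization in $w$ there is
\[
z\longmapsto(\Delta_h+\lambda)z+2\lambda\langle e,z\rangle e-\Pi_ez .
\]
This operator equals $2\lambda$ on $\mathbb Re$, $-1$ on $T_eS$, and $\Delta_h+\lambda$ on $E^\perp$, so it is an isomorphism $C^{k+2,\alpha}(N)\to C^{k,\alpha}(N)$.
Apply the implicit function theorem with parameters $(r,e)$.
By local uniqueness and compactness of $S$, we obtain for small $\lvert r\rvert$ and all $e\in S$ a solution $w=W_r(e)$ of \eqref{eq:auxiliary}, smooth in $(r,e)$, with $W_0(e)=e$.
As $r\to0$, $W_r$ tends in $C^1$ to the inclusion of $S$.
Hence, for small $r$,
\[
\langle\xi,dW_r(e)\xi\rangle\ge\tfrac12\lVert\xi\rVert^2\qquad\text{for all }e\in S,\ \xi\in T_eS .
\]

Now let $e$ be a maximum point of $J_r\circ W_r$ on $S$, and put $w_r=W_r(e)$.
By \eqref{eq:auxiliary}, $\xi:=G_r(w_r)$ lies in $T_eS$.
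Differentiating $J_r\circ W_r$ in the direction $\xi$ and using \eqref{eq:gradient}, we find
\[
0=\langle\xi,dW_r(e)\xi\rangle\ge\tfrac12\lVert\xi\rVert^2 .
\]
Thus $G_r(w_r)=0$, which is the required equation for $v_r=1+rw_r$ and $\lambda_r=\lVert\nabla w_r\rVert^2$.
The $C^{k+2,\alpha}$ distance from $w_r$ to $S$ tends to $0$.
Hence $v_r\to1$ and $\lambda_r\to\lambda>0$; in particular $v_r$ is nonconstant.
\end{proof}

\section{Bifurcation instants of the canonical variation}\label{sect:canonical}
Let
\[
D=\{t>0\mid\Lambda(t)\in\Spec(-\Delta_{g(t)})\},\qquad
D_{\hor}=\{t>0\mid 0<\Lambda(t)\in\Spec(-\Delta_h)\}.
\]
Outside $D$, the linearization $\Delta_{g(t)}+\Lambda(t)$ of \eqref{eq:csc} at $u=1$ is invertible, so $B\subset D$ by the implicit function theorem.
By \eqref{eq:laplacian}--\eqref{eq:oneill}, $D$ is the set of positive roots of the polynomials
\[
P_i(t)=\nu_i+\beta_it-t\Lambda(t).
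\]

\begin{proposition}\label{prop:discrete}
If $\s_{\hat g}/(m-1)\notin\Spec(-\Delta_{\hat g})$, then $D$ meets every compact interval $I\subset(0,\infty)$ in a finite set.
\end{proposition}

\begin{proof}
Each $P_i$ has finitely many roots, since $P_i(0)=\nu_i-\s_{\hat g}/(m-1)\ne0$.
Only finitely many $P_i$ have a root in $I$, since $P_i\to\infty$ uniformly on $I$ by \eqref{eq:basis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By \eqref{eq:oneill} and $\s_{\hat g}>0$, the function $\Lambda$ is a decreasing homeomorphism of $(0,\infty)$ onto an open interval unbounded above.
Hence $D_{\hor}$ is a strictly decreasing sequence $\{b_l\}_{l\ge1}$ with limit $0$.
Apply Theorem \ref{thm:base} with $\lambda=\Lambda(b_l)$.
By \eqref{eq:laplacian}, the pairs $(\Lambda^{-1}(\lambda_r),\varphi^*v_r)$ are nonconstant solutions of \eqref{eq:csc}, and they converge to $(b_l,1)$.
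Thus $b_l\in B$.

(ii) As $(t,x)\to(0,1)$, the product $t\Lambda(t)q'(x)$ tends to $\s_{\hat g}/(m-1)\in(0,\hat\lambda_1)$.
Choose $\varepsilon,\delta>0$ so that
\begin{equation}\label{eq:choice}
0<t\Lambda(t)q'(x)<\hat\lambda_1\qquad\text{for }0<t<\varepsilon,\ 1\le x\le e^{(m-2)\delta/2}.
\end{equation}
Then (b) is Lemma \ref{lem:vertical} for $u=e^{(m-2)(f-\min f)/2}$.
For (a), let $0<t<\varepsilon$ and $P_i(t)=0$.
Taking $x=1$ in \eqref{eq:choice}, we get $\nu_i\le t\Lambda(t)<\hat\lambda_1$.
So $\nu_i=0$ and $0<\Lambda(t)=\beta_i\in\Spec(-\Delta_h)$.
The three sets $D_{\hor}\subset B\subset D$ therefore coincide in $(0,\varepsilon)$.

(iii) This follows from $B\subset D$ and Proposition \ref{prop:discrete}.
\end{proof}

The argument also gives the refined version in \cite[Sect.~5]{OP}: the $b_l$ enumerate $D_{\hor}$, and the uniformity in (b) covers sequences of solutions along which $t$ varies.
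We close with two remarks on the hypotheses, neither of which is needed above.

\begin{remark}
Connectedness of the fibers is tacit in \cite{OP}.
Without it, $\varphi$ factors through the finite covering $N'\to N$ whose points are the components of the fibers.
Theorem \ref{thm:main} applies to $M\to N'$, and (b) gives constancy on each component.
\end{remark}

\begin{remark}
In \cite{OP}, the hypothesis of (iii) excludes only the \emph{nonzero} eigenvalues of $-\Delta_{\hat g}$.
This makes no difference for $\s_{\hat g}>0$, but one may ask what happens for $\s_{\hat g}\le0$.
Proposition \ref{prop:discrete} covers $\s_{\hat g}<0$.
Its proof also covers $\s_{\hat g}=0$ unless some $P_i$ vanishes identically, that is, unless $A=0$ and $\s_h/(m-1)\in\Spec(-\Delta_h)$.
If this eigenvalue is $0$, then $\Lambda\equiv0$ and $B$ is empty.
Otherwise every instant is degenerate, the argument of \cite{OP} does not apply either, and $B$ need not be discrete, as the following example shows.

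Let $m=6$, so that $q(x)=x^2-x$.
We use translations of a periodic solution, as on $S^1\times S^{m-1}$ (cf.~Ejiri \cite{Ej}, \cite{Ko}, \cite{Sc}).
Take a nonconstant positive solution $y$ of $y''=y-y^2$ near the center $y=1$, with period $T$.
For small $\tau\neq0$, the functions $v_\tau=y(\cdot+\tau)/y$ are nonconstant, tend to $1$ as $\tau\to0$, and satisfy
\[
-y^{-3}(y^2v_\tau')'=v_\tau^2-v_\tau .
\]
The left hand side is $-\Delta_{h_0}v_\tau$ for the metric $h_0=y\,dx^2+y^{5/2}\gamma(x)$ on $(\mathbb R/T\mathbb Z)\times(\mathbb R^2/\mathbb Z^2)$, where $\gamma$ is any smooth loop of positive definite $2\times2$ matrices of determinant $1$.
The flat slices $x=\mathrm{const}$ have shape operator $L=y^{-1/2}\bigl(\frac{5y'}{4y}\mathrm{Id}+\frac12\gamma^{-1}\gamma'\bigr)$, and $\tr(\gamma^{-1}\gamma')=0$.
Therefore
\[
\s_{h_0}=-2y^{-1/2}(\tr L)'-(\tr L)^2-\tr(L^2)=\sigma-\frac{\lvert\gamma'\rvert^2}{4y},
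\]
where the function $\sigma$ is independent of $\gamma$ and $\lvert\gamma'\rvert^2=\tr\bigl((\gamma^{-1}\gamma')^2\bigr)$.
With this norm the matrices in question form a hyperbolic plane, which contains circles of every length.
Fix $K>\max\lvert\sigma\rvert$ and let $\gamma$ run once around a suitable circle with speed $2\sqrt{y(\sigma+K)}$.
Then $\s_{h_0}=-K$.
Let $(N,h)$ be the product of $h_0$ with a round $2$-sphere of scalar curvature $K+5$, and let $M=N\times S^1$.
Now $\s_{\hat g}=0$ and $\Lambda\equiv1$, so each $v_\tau$ solves \eqref{eq:csc} for every $t$.
Hence $B=(0,\infty)$.
\end{remark}

\end{document}
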